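# On the empirical distribution function of an arbitrary Gaussian vector: strong approximation and all limit laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delattre and Roquain proved a functional central limit theorem for the empirical distribution function (e.d.f.) of the components of a Gaussian vector whose correlation matrix is close to the identity. We remove every assumption on this matrix. In any dimension and for any $k$, the normalized e.d.f. is an explicit function of at most $k$ linear factors plus an independent Gaussian process, up to a uniform error $k^{-1/8}\log^5k$. Without factors, the error is, up to logarithms, the square root of the normalized top eigenvalue. Both exponents are optimal. We also show that the normalized e.d.f. is always tight in Skorokhod's $M_1$ topology, and we determine all of its possible limits. An application to the false discovery proportion is given.

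*Keywords:* empirical distribution function, Gaussian triangular arrays, strong approximation, factor model, Wiener chaos, false discovery proportion.

## 1. Introduction

### 1.1 Motivation and background

The error made by a multiple testing procedure is often a functional of the e.d.f. of the $p$-values, whose correlations may be unrelated to their ordering. This led Delattre and Roquain [DR] to the following model. Let $Y=(Y_1,\dots,Y_m)$ be a centered Gaussian vector with unit variances and correlation matrix $\Gamma=\Gamma^{(m)}$. Let $\phi$ be the standard Gaussian density and $\Phi$ its *upper* tail function, and put
$$U_i=\Phi(Y_i),\qquad \widehat{\mathbb F}_m(t)=\frac1m\sum_{i=1}^m\mathbf 1\{U_i\le t\},\qquad I(t)=t,\qquad t\in[0,1].$$
Write $\gamma_m=m^{-2}\sum_{i\ne j}\Gamma_{ij}$ and $r_m=(m^{-1}+|\gamma_m|)^{-1/2}$. The main theorem of [DR] assumes that
$$D_m:=\frac{r_m^2}{m^2}\sum_{i\neq j}\Gamma_{ij}^2\to0,\qquad m\gamma_m\to\theta\in[-1,+\infty],\tag{1.1}$$
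and that $r_m^{4+\varepsilon_0}m^{-2}\sum_{i\ne j}\Gamma_{ij}^4\to0$ for some $\varepsilon_0>0$. It concludes that $r_m(\widehat{\mathbb F}_m-I)$ converges to the continuous centered Gaussian process with covariance
$$\frac{t\wedge t'-tt'}{1+|\theta|}+\frac{\theta}{1+|\theta|}\,\phi(\Phi^{-1}(t))\,\phi(\Phi^{-1}(t')).\tag{1.2}$$
When $\theta=\infty$, the fourth-order condition may be replaced by a polynomial strengthening of (1.1).

Those authors suspected the fourth-order condition to be superfluous. The stronger restriction, however, is (1.1), which excludes short-range dependence, strong factors and large clusters. Our aim is to describe $\widehat{\mathbb F}_m$ with no restriction at all.

### 1.2 Presentation of the main result

Let $\lambda=\lambda_m$ be the largest eigenvalue of $\Gamma$, and define $s=s_m>0$ and $Z=Z_m$ by
$$s^2=\sum_{i,j}\Gamma_{ij}+\sum_{i,j}\Gamma_{ij}^2,\qquad Z=\frac ms\,(\widehat{\mathbb F}_m-I).$$
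Our first theorem is non-asymptotic. For **every** $\Gamma$ and every $k\geq2$, there are a vector $\xi$ of at most $k$ linear forms in $Y$ and a Gaussian process $G$, independent of $\xi$, such that
$$\mathbb E\big\|Z-\mathbb E[Z\mid\xi]-G\big\|_\infty\le C\,k^{-1/8}\log^5k,$$
where $C$ is universal. If no factor is used, the error is at most $C(\lambda/s)^{1/2}\log^4(\mathrm es/\lambda)$. Neither exponent, $1/8$ or $1/2$, can be increased. We do not determine the best powers of the logarithms.

Our second theorem concerns an arbitrary sequence $\Gamma^{(m)}$. The sequence $Z_m$ is relatively compact in law. Its possible limits are exactly the sums of four terms:

- a linear term;
- a quadratic term;
- a compensated mixture of random Gaussian distribution functions;
- an independent Gaussian process.

The limits may have jumps, and we give a necessary and sufficient condition on $\Gamma^{(m)}$ for $C$-tightness. The theorem of [DR] follows under (1.1) alone, with a rate.

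### 1.3 Relation to existing literature

The stationary case goes back to Dehling and Taqqu [DT] and to Csörgő and Mielniczuk [CM]. For general $\Gamma$, Azriel and Schwartzman [AS] characterized consistency. They also approximated $\widehat{\mathbb F}_m$ at first order by a function of latent variables, in the spirit of the principal factor approximation of Fan, Han and Gu [FHG]. Hou [H] proved $\mathbb E\|\widehat{\mathbb F}_m-I\|_\infty\le16(m^{-2}\sum_{i,j}|\Gamma_{ij}|)^{1/3}$, and Huo and Shimizu [HS] raised the exponent to any number below $1/2$. These works do not give the law of the fluctuations.

The closest fluctuation result since [DR] is due to Kluger and Owen [KO]. They prove conditional central limit theorems in a given factor model, with a fixed number of factors, loadings bounded away from one and strongly mixing noise. Here no model is assumed: the factors are constructed from $\Gamma$.

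Strong approximations are known for independent variables [KMT] and for weakly dependent stationary sequences; see [DMR]. Our lower bound shows that the rate $m^{-1/2}\log m$ of [KMT] can fail even when $\lambda\le3$.

Limits in law of general Gaussian polynomials have been described by Herry, Malicet and Poly [HMP] and by Assaad [A]; see also the decompositions of De and Servedio [DS]. The finite-dimensional part of our second theorem is in the same vein. It also identifies the limiting kernels that can come from an e.d.f.

The proofs use the following ideas from earlier work:

- removing the first Hermite component [DR];
- bounding moments by representing a function of Hermite rank two as a double stochastic integral, as Nourdin and Nualart [NN] do with Meyer's inequalities;
- chaining with truncation [O];
- coupling through a martingale embedding, as in Eldan, Mikulincer and Zhai [EMZ];
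- a potential argument modeled on the "pinning" lemma [RT].

### 1.4 Organization of the paper

Section 2 gives bounds on the covariance and the oscillations of $Z$. Section 3 states the two theorems and illustrates them, and Section 4 treats multiple testing. Sections 5 and 6 contain the proofs. Technical lemmas are proved in Appendix A, and the classical results (B1)–(B5) are stated in Appendix B.

## 2. Preliminaries: covariance and oscillations of $Z$

The letters $C,c$ denote positive universal constants. Hilbert norms, including Hilbert–Schmidt norms of matrices and tensors, are written $|\cdot|$. We put $\|X\|_p=(\mathbb E|X|^p)^{1/p}$, and $\phi_\sigma$ is the $\mathcal N(0,\sigma^2)$ density. Probability spaces are enlarged when needed.

Write $Y_i=\langle u_i,\zeta\rangle$, where the unit vectors $u_i$ span a Euclidean space $V$ and $\zeta$ is standard Gaussian in $V$. The linear forms in $Y$ are the variables $\langle e,\zeta\rangle$, $e\in V$. Set
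$$T_\ell=\sum_iu_i^{\otimes\ell},\qquad d_i=\sum_j\Gamma_{ij}^2 .$$
Then $|T_\ell|^2=\sum_{i,j}\Gamma_{ij}^\ell\le s^2$, and the operator $T_2$ has the same nonzero eigenvalues as $\Gamma$. Moreover,
$$1\le d_i\le\lambda\le s,\qquad\sum_id_i\le s^2,\qquad\#\{i:d_i>D\}\le s^2/D.\tag{2.1}$$

Let $H_\ell$ be the Hermite polynomials and $c_\ell(t)=H_{\ell-1}(\Phi^{-1}(t))\,\phi(\Phi^{-1}(t))$. As recalled in [DR], $\mathbb EH_\ell(Y_i)H_{\ell'}(Y_j)=\ell!\,\Gamma_{ij}^\ell\mathbf 1\{\ell=\ell'\}$ and
$$Z(t)=\sum_{\ell\ge1}\frac{c_\ell(t)}{\ell!}\,\frac1s\sum_iH_\ell(Y_i)\quad\text{in }L^2.\tag{2.2}$$
Expanding any square integrable $f$ in the same way gives
$$\operatorname{Var}\Big(\frac1s\sum_if(Y_i)\Big)\le\operatorname{Var}f(Y_1),\qquad\text{hence}\qquad\mathbb E|Z(t)-Z(t')|^2\le|t-t'|.\tag{2.3}$$
Also $\operatorname{Var}Z(t)\geq\min(c_1(t)^2,c_2(t)^2/2)$, so $m/s$ is always the correct rate.

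For a set $J$ of indices, put
$$h_t(y)=\mathbf 1\{\Phi(y)\le t\}-t-c_1(t)y,\qquad S_J(t)=\sum_{i\in J}h_t(Y_i).$$
Let $\omega(f,\delta)$ be the modulus of continuity of $f$. We also use the modulus of decrease and the rate function
$$\omega^-(f,\delta)=\sup_{0\le t'-t\le\delta}\big(f(t)-f(t')\big),\qquad\chi(\delta)=\sqrt\delta\,\log^4(\mathrm e/\delta).$$
Since $c_1'=\Phi^{-1}$, we have $\omega(c_1,\delta)\le C\delta\sqrt{\log(\mathrm e/\delta)}$.

**Proposition 2.1.** *The following hold for every $\Gamma$, $J$, $\delta\in(0,1]$ and $t_0\in[0,1]$.*

(i) *If $d_i\le s\sqrt\delta$ for all $i\in J$, then $\mathbb E\,\omega(S_J,\delta)\le Cs\chi(\delta)$.*

(ii) *In all cases, $\mathbb E\,\omega^-(S_J,\delta)\le Cs\chi(\delta)$.*

(iii) *We have $\mathbb E\|Z\|_\infty\le C$ and*
$$\mathbb E\,\omega^-(Z,\delta)+\mathbb E\sup_{|t-t_0|\le\delta}|Z(t)-Z(t_0)|\le C\chi(\delta).$$

The proof is in Appendix A.2.

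## 3. Main result

### 3.1 Statement

If $\xi$ is a vector of linear forms in $Y$ and $\widehat Y_i=\mathbb E[Y_i\mid\xi]$, then
$$\mathbb E[Z(t)\mid\xi]=\frac1s\sum_i\bigg[\Phi\bigg(\frac{\Phi^{-1}(t)-\widehat Y_i}{(1-\operatorname{Var}\widehat Y_i)^{1/2}}\bigg)-t\bigg].$$
The value of $\Phi$ is read as an indicator when the denominator vanishes.

**Theorem 3.1.** *Let $\Gamma$ be any correlation matrix, of any size.*

(i) *There is a continuous centered Gaussian process $G$, with the same covariance as $Z$, such that*
$$\mathbb E\|Z-G\|_\infty\le C\chi(\lambda/s).$$

(ii) *For every $k\ge2$, there are a vector $\xi$ of at most $k$ linear forms in $Y$ and a continuous centered Gaussian process $G$, independent of $\xi$, such that*
$$\mathbb E\big\|Z-\mathbb E[Z\mid\xi]-G\big\|_\infty\le Ck^{-1/8}\log^5k.$$

(iii) *Both exponents are optimal. First, there are matrices of arbitrarily large size with $\lambda\le3$ such that*
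$$\mathbb E\|Z-G\|_\infty\ge c(\lambda/s)^{1/2}$$
*for every continuous Gaussian process $G$ and every coupling. Second, for every $k\geq 1$ there is a matrix such that*
$$\mathbb E\|Z-F(\xi)-G\|_\infty\ge ck^{-1/8}$$
*for every vector $\xi$ of at most $k$ linear forms in $Y$, every measurable $F$, and every continuous Gaussian process $G$ independent of $\xi$.*

To describe the limits, let $\mathsf B$ be the closed unit ball of $\mathsf H=\ell^2(\mathbb N)$. Let $\xi_1,\xi_2,\dots,\eta_1,\eta_2,\dots$ be independent standard Gaussian variables. Put $\xi(u)=\sum_ju_j\xi_j$, and let $I_\ell$ be the associated multiple Wiener–Itô integrals, so that $I_\ell(u^{\otimes\ell})=H_\ell(\xi(u))$ when $|u|=1$.

Let $\mathcal K$ be the closure, under pointwise convergence, of the set of sequences
$$\Big(a\sum_{i,j}\langle w_i,w_j\rangle^\ell\Big)_{\ell\ge2},$$
where $a\ge0$ and $(w_i)$ is a finite family in $\mathsf B$.

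Call $(f,v)=(f_\ell,v_\ell)_{\ell\geq1}$ *admissible* if $f_1\in\mathsf H$, $v_1\ge0$, $(v_\ell)_{\ell\ge2}\in\mathcal K$,
$$f_2=A+\int u^{\otimes2}\mu(du),\qquad f_\ell=\int u^{\otimes\ell}\mu(du)\quad(\ell\ge3),$$
and $|f_1|^2+v_1+|f_2|^2+v_2=1$. Here $A$ is a nonnegative Hilbert–Schmidt operator, and $\mu$ is a possibly infinite measure on $\mathsf B\setminus\{0\}$ such that $\int u^{\otimes2}d\mu$ is Hilbert–Schmidt. The integrals are taken coordinatewise. For $\ell\ge3$ we have $|f_\ell|\le|f_2|$ and $v_\ell\le v_2$, so the series
$$\mathbb Z^{f,v}(t)=\sum_{\ell\ge1}\frac{c_\ell(t)}{\ell!}X_\ell,\qquad X_\ell=I_\ell(f_\ell)+\sqrt{\ell!\,v_\ell}\;\eta_\ell,$$
converges in $L^2$. By Mehler's formula,
$$\mathbb Z^{f,v}(t)=c_1(t)\xi(f_1)+\frac{c_2(t)}2I_2(A)+\int\bigg[\Phi\bigg(\frac{\Phi^{-1}(t)-\xi(u)}{\sqrt{1-|u|^2}}\bigg)-t-c_1(t)\xi(u)\bigg]\mu(du)+G_v(t).$$
The integral is an $L^2$ limit over sets of finite measure, and $G_v$ is a Gaussian process independent of $\xi$.

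Finally, embed $V$ in $\mathsf H$ by means of an orthonormal eigenbasis of $T_2$, with the eigenvalues in nonincreasing order. The counterpart of the condition $m\gamma_m\to\theta$ is
$$T_\ell/s\to f_\ell\ \text{ weakly},\qquad|T_\ell|^2/s^2\to|f_\ell|^2+v_\ell,\qquad\text{for all }\ell\ge1.\tag{3.1}$$

**Theorem 3.2.** *Let $(\Gamma^{(m)})$ be any sequence of correlation matrices.*

(i) *Every subsequence has a further subsequence along which (3.1) holds for some $(f,v)$. Whenever (3.1) holds, $(f,v)$ is admissible, and $Z_m$ converges in law in $(D[0,1],M_1)$ to a càdlàg version of $\mathbb Z^{f,v}$.*

(ii) *Conversely, for every admissible $(f,v)$, the law of $\mathbb Z^{f,v}$ is a subsequential limit of $Z_m$ for some sequence of correlation matrices.*

(iii) *The sequence $(Z_m)$ is $C$-tight if and only if*
$$\lim_{\delta\to0}\limsup_{m\to\infty}\frac1{s_m}\max_i\#\{j:\Gamma_{ij}\ge1-\delta\}=0.\tag{3.2}$$
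*In that case the convergence in (i) holds for the uniform norm.*

We do not claim that the limit law determines $(f,v)$.

**Corollary 3.3.** *Under (1.1) alone, $r_m(\widehat{\mathbb F}_m-I)$ converges in law to the continuous centered Gaussian process with covariance (1.2). It can be coupled with a Gaussian process having its own covariance, with expected uniform error $O(\chi(m^{-1/2}+D_m^{1/2}))$.*

*Proof.* Since $m\gamma_m\geq-1$,
$$\Big(\frac{r_ms}m\Big)^2=\frac{2+m\gamma_m}{1+m|\gamma_m|}+D_m\in[1/2,\,2+D_m].$$
Bounding the operator norm of $\Gamma-\mathrm{Id}$ by its Hilbert–Schmidt norm gives $\lambda\le1+D_m^{1/2}m/r_m$. Hence $\lambda/s\le m^{-1/2}+(2D_m)^{1/2}$, and Theorem 3.1(i) gives the coupling. The approximating Gaussian processes are tight by (2.3) and (B5). Their covariances converge to (1.2) by [DR, Section 2]. ∎

### 3.2 Examples

**Bounded spectrum.** If $\lambda_m$ is bounded, as for banded matrices, Theorem 3.1(i) gives the rate $m^{-1/4}\log^4m$. By (iii), the exponent $1/4$ is optimal in this class.

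**Alternate equi-correlation.** Let $\Gamma_{ij}=(-1)^{i+j}\rho_m$ for $i\ne j$, with $m$ even and $\sqrt m\rho_m\to a\geq0$. Condition (1.1) holds only if $a=0$. In general $s^2\sim(2+a^2)m$, $\mu=0$, and $A$ has rank at most one. The limit of $\sqrt m(\widehat{\mathbb F}_m-I)$ is
$$\mathbb B+\tfrac a2(\xi_1^2-1)\,c_2,$$
where $\mathbb B$ is a Brownian bridge independent of $\xi_1$.

**A cluster.** Let $\lfloor\sqrt m\rfloor$ of the variables have mutual correlation $1-1/m$, all other correlations being zero. The limit of $\sqrt m(\widehat{\mathbb F}_m-I)$ is $\mathbb B(t)+\mathbf 1\{U\le t\}-t$, with $U$ uniform and independent of $\mathbb B$. Here $\mu$ has an atom on the unit sphere. The jumps of $Z_m$ have size $1/s\to0$, so Theorem 3.2(i) would be false in the usual $J_1$ topology.

## 4. Application to multiple testing

Let $J_0$ be the set of true null hypotheses, and assume that $m_0=\#J_0$ satisfies $m_0/m\to\pi_0\in(0,1)$. The $p$-values are $\Phi(Y_i+b\mathbf 1\{i\notin J_0\})$, with $b>0$ fixed. Denote their e.d.f. by $\widehat{\mathbb G}_m$.

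The Benjamini–Hochberg procedure at level $\alpha\in(0,1)$ rejects the $p$-values not exceeding $\hat t=\sup\{t:\widehat{\mathbb G}_m(t)\ge t/\alpha\}$. Let $\mathrm{FDP}_m$ be the proportion of true nulls among the rejections. Put $\mathbb G(t)=\pi_0t+(1-\pi_0)\Phi(\Phi^{-1}(t)-b)$, and let $t^\star$ be the unique solution in $(0,1)$ of $\mathbb G(t)=t/\alpha$. Finally, let $s_0$ and $Z_0$ be defined like $s$ and $Z$ from $(Y_i)_{i\in J_0}$.

**Corollary 4.1.** *If $m^{-2}\sum_{i,j}\Gamma_{ij}^2\to0$, then*
$$\frac m{s_0}\Big(\mathrm{FDP}_m-\alpha\frac{m_0}m\Big)=\frac\alpha{t^\star}Z_0(t^\star)+o_P(1).$$
*Thus the left-hand side is tight, and its limit laws are of the form $\alpha\mathbb Z^{f,v}(t^\star)/t^\star$.*

The hypothesis is just the consistency of $\widehat{\mathbb F}_m$. In contrast with [DR], nothing is assumed about the relative rates of the two groups.

*Proof.* Proposition 2.1(iii), applied to each group, gives $\|\widehat{\mathbb G}_m-\mathbb G\|_\infty\to0$ in probability. The function $\mathbb G$ is strictly concave and $\mathbb G(t)/t\to\infty$ at $0$, so $\hat t\to t^\star$ in probability. When $\hat t>0$, the identity $\widehat{\mathbb G}_m(\hat t)=\hat t/\alpha$ shows that the left-hand side equals $\alpha Z_0(\hat t)/\hat t$. The last bound of Proposition 2.1(iii) gives $Z_0(\hat t)-Z_0(t^\star)\to0$ in probability. ∎

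## 5. Proof of Theorem 3.1

### 5.1 A related result and additional notation

Fix a set $J$ of indices, a subspace $\mathcal E\subset V$ and $\varepsilon\in(0,\mathrm e^{-2}]$. Put $L=\log(1/\varepsilon)$, and let $p$ be a power of two in $[L,2L]$. Let $\xi$ be the projection of $\zeta$ on $\mathcal E$, and write $u_i=u_i'+u_i''$ with $u_i'\in\mathcal E$ and $u_i''\in\mathcal E^\perp$. Define
$$a_i=(\varepsilon^2+|u_i''|^2)^{1/2},\qquad\hat u_i=u_i''/a_i,\qquad\widehat\Gamma=(\langle\hat u_i,\hat u_j\rangle)_{i,j\in J}.$$
Thus $\widehat\Gamma$ is a regularized version of the conditional correlation matrix given $\xi$. Let $\hat\lambda$ be its largest eigenvalue, and set
$$R(t)=\sum_{i\in J}\big(\mathbf 1\{U_i\le t\}-\mathbb P(U_i\le t\mid\xi)\big).$$

**Proposition 5.1.** *Assume that*
$$\Big|\sum_{i\in J}u_i''\Big|\le s,\quad\max_{i\in J}d_i\le s\sqrt\varepsilon,\quad\hat\lambda\le\varepsilon s,\quad\lambda\hat\lambda\le\varepsilon^2s^2,\quad|\widehat\Gamma|\le Ls.\tag{5.1}$$
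*Then there is a continuous centered Gaussian process $G$, independent of $\xi$ and with the same covariance as $R$, such that $\mathbb E\|R-G\|_\infty\le Cs\chi(\varepsilon)$.*

### 5.2 Proof of Proposition 5.1

All sums are over $J$.

**Step 1: reduction to a smoothed vector.** We have
$$R=S_J-\mathbb E[S_J\mid\xi]+c_1\Big\langle\sum_iu_i'',\zeta\Big\rangle.$$
Proposition 2.1(i) and Jensen's inequality give $\mathbb E\,\omega(R,\varepsilon)\le Cs\chi(\varepsilon)$. The Hermite expansion gives $\mathbb E|R(t)-R(t')|^2\le s^2|t-t'|$. By (B5), a continuous Gaussian process $G$ with the covariance of $R$ exists and satisfies $\mathbb E\,\omega(G,\varepsilon)\le Cs\chi(\varepsilon)$.

For a bounded measurable $f$ on $[0,1]$, put $f^\varepsilon(x)=\int f(\Phi(x+\varepsilon z))\phi(z)\,dz$. Let $x_l=\Phi^{-1}(l\varepsilon)$ for $1\le l<1/\varepsilon$. Since $\Phi$ is $1$-Lipschitz,
$$\|f\|_\infty\le\max_l|f^\varepsilon(x_l)|+3\,\omega(f,\varepsilon).$$
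It therefore suffices to construct a centered Gaussian vector $g$, independent of $\xi$ and with the covariance of $(R^\varepsilon(x_l))_l$, such that
$$\mathbb E\max_l|R^\varepsilon(x_l)-g_l|\le Cs\chi(\varepsilon).\tag{5.2}$$
Indeed, we then draw $G$ from its conditional law given $(G^\varepsilon(x_l))_l=g$, using fresh randomness.

**Step 2: a martingale representation.** Write $\zeta=\xi+B_1$, where $B$ is a Brownian motion in $\mathcal E^\perp$ independent of $\xi$. Let $\mathcal F_r=\sigma(\xi,(B_{r'})_{r'\le r})$, and put
$$y_i(r)=\langle u_i',\xi\rangle+\langle u_i'',B_r\rangle,\qquad\sigma_i(r)^2=\varepsilon^2+(1-r)|u_i''|^2.$$
The variable $R^\varepsilon(x)$ is $\sum_i\Phi((x-Y_i)/\varepsilon)$ minus its conditional mean given $\xi$. By Itô's formula,
$$M_r(x):=\mathbb E[R^\varepsilon(x)\mid\mathcal F_r]=\sum_i\int_0^r\phi_{\sigma_i(r')}(x-y_i(r'))\,\langle u_i'',dB_{r'}\rangle.$$

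Let $\mathcal S$ be the Sobolev space on $\mathbb R$ with norm $|f|^2=\int(1+\nu^2)^{1/2+1/L}|\hat f(\nu)|^2d\nu$. Fourier inversion gives $f(x)=\langle f,\kappa_x\rangle$ with $|\kappa_x|^2\le CL$. For $\sigma\in[\varepsilon,2]$ we have $\sigma^{-1/L}\le\mathrm e$, and so
$$|\phi_\sigma|\le C\sigma^{-1},\qquad|\phi_\sigma'|\le C\sigma^{-2},\qquad|\phi''_{\sigma/\sqrt2}*f|\le C\sigma^{-5/2}\|f\|_{L^2(\mathbb R)}.\tag{5.3}$$
Define the following finite-rank self-adjoint operators on $\mathcal S$, and their centered versions:
$$\Sigma_r=\sum_{i,j}\langle u_i'',u_j''\rangle\;\phi_{\sigma_i(r)}(\cdot-y_i(r))\otimes\phi_{\sigma_j(r)}(\cdot-y_j(r)),\qquad\Delta_r=\Sigma_r-\mathbb E\Sigma_r.$$
The bracket of $M(x)$ and $M(x')$ has derivative $\langle\Sigma_r\kappa_x,\kappa_{x'}\rangle$. The key estimate, proved in Appendix A.3, is the following.

**Lemma 5.2.** *Under (5.1), for all $r\in[0,1]$ and $x\in\mathbb R$,*
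$$\|\Delta_r\kappa_x\|_p\le\frac{C\varepsilon s^2L^{7/2}}{1-r+\varepsilon^2}.$$

**Step 3: the coupling.** For an operator $Q$ on $\mathcal S$, write $Q^\circ=(\langle Q\kappa_{x_l},\kappa_{x_{l'}}\rangle)_{l,l'}$. Let $M=(M(x_l))_l$, and let $\Delta_r^\pm$ be the positive and negative parts of $\Delta_r$. With a new independent Brownian motion $B'$, set
$$M^-=\int\big((\Delta_r^-)^\circ\big)^{1/2}dB'_r.$$
The bracket matrix of $M+M^-$ has derivative
$$\Sigma_r^\circ+(\Delta_r^-)^\circ=(\mathbb E\Sigma_r)^\circ+(\Delta_r^+)^\circ.$$
By (B2), there is a Brownian motion $(W^1,W^2)$, relative to an extended filtration, such that $M_1+M_1^-=g+M_1^+$, where
$$g=\int_0^1\big((\mathbb E\Sigma_r)^\circ\big)^{1/2}dW_r^1,\qquad M^+=\int\big((\Delta_r^+)^\circ\big)^{1/2}dW_r^2 .$$
The integrand defining $g$ is deterministic. Hence $g$ is Gaussian, has the covariance of $M_1$, and is independent of the $\mathcal F_0$-measurable vector $\xi$.

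Now $\langle\Delta_r^\pm\kappa_x,\kappa_x\rangle\le|\Delta_r\kappa_x|\,|\kappa_x|$. By (B1) and Lemma 5.2, each coordinate of $M_1-g=M_1^+-M_1^-$ has $L^p$ norm at most
$$C\sqrt p\,\Big(\sqrt L\int_0^1\frac{\varepsilon s^2L^{7/2}}{1-r+\varepsilon^2}\,dr\Big)^{1/2}\le Cs\sqrt\varepsilon\,L^3.$$
There are at most $\mathrm e^L\le\mathrm e^p$ coordinates, so (5.2) follows. ∎

### 5.3 Proof of (i) and (ii)

By Proposition 2.1(iii) and (B5), both claims are trivial when $\lambda/s>\mathrm e^{-2}$, respectively when $k$ is bounded. For (i), apply Proposition 5.1 with $J=\{1,\dots,m\}$, $\mathcal E=\{0\}$ and $\varepsilon=\lambda/s$. Condition (5.1) follows from (2.1).

For (ii), let $\varepsilon$ be smaller than a suitable universal constant. Put $J=\{i:d_i\le s\sqrt\varepsilon\}$ and $K=J^c$. By (2.1), $\#K\le s/\sqrt\varepsilon$.

**Sampling the indices in $K$.** Let $\mathbb F_K$ be the e.d.f. of $(U_i)_{i\in K}$; this step is omitted if $K$ is empty. Draw $\lceil\varepsilon^{-2}\rceil$ indices from $K$, uniformly with replacement. By the Dvoretzky–Kiefer–Wolfowitz inequality, applied conditionally on $Y$, the e.d.f. $\mathbb F^*$ of the sampled $U_i$ satisfies $\mathbb E\|\mathbb F_K-\mathbb F^*\|_\infty\le C\varepsilon$. Fix a deterministic sample with this property.

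If $\mathcal E$ contains the sampled vectors $u_i$, then $\mathbb F^*$ is $\xi$-measurable. Hence
$$\frac{\#K}s\,\mathbb E\big\|\mathbb F_K-\mathbb E[\mathbb F_K\mid\xi]\big\|_\infty\le\frac{2\#K}s\,\mathbb E\|\mathbb F_K-\mathbb F^*\|_\infty\le C\sqrt\varepsilon.\tag{5.4}$$

**Decorrelating the indices in $J$.** Start with the space $\mathcal E$ spanned by the sampled vectors and by $\sum_{i\in J}u_i$. Its dimension is $k_0\le\varepsilon^{-2}+2$. As long as some unit vector $e\in\mathcal E^\perp$ satisfies $\sum_{i\in J}\langle\hat u_i,e\rangle^2>\varepsilon^2s$, add $e$ to $\mathcal E$ and recompute the $\hat u_i$. When this procedure stops, $\hat\lambda\le\varepsilon^2s$.

To count the steps, consider
$$\Psi=\sum_{i\in J}\log\frac{1+\varepsilon^2}{a_i^2}\ge0.$$
Each step increases $\Psi$ by $-\sum_{i\in J}\log(1-\langle\hat u_i,e\rangle^2)\ge\varepsilon^2s$. On the other hand, $a_i^2=1+\varepsilon^2-|u_i'|^2$, so by convexity the $i$-th term of $\Psi$ is at most $|u_i'|^2\log(1+\varepsilon^{-2})\le3L|u_i'|^2$. Moreover, if $\Pi$ is the projection on $\mathcal E$,
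$$\sum_i|u_i'|^2=\operatorname{tr}(\Pi T_2)\le s\sqrt{\dim\mathcal E}.\tag{5.5}$$
After $n$ steps we thus have $n\varepsilon^2\le3L\sqrt{k_0+n}$. Consequently the final space satisfies $\dim\mathcal E\le CL^2\varepsilon^{-4}$.

**Checking (5.1).** The first four conditions are now clear, since $\lambda\le s$. For the last one, split the sum in $|\widehat\Gamma|=|\sum_{i\in J}\hat u_i^{\otimes2}|$ into two parts.

The indices with $|u_i''|^2\ge1/2$ contribute an operator bounded by $2\Pi^\perp T_2\Pi^\perp$, hence of Hilbert–Schmidt norm at most $2s$. By (5.5), there are at most $CLs\varepsilon^{-2}$ other indices. They contribute an operator with trace at most $CLs\varepsilon^{-2}$ and operator norm at most $\varepsilon^2s$. Therefore $|\widehat\Gamma|\le C\sqrt L\,s\le Ls$.

Proposition 5.1 and (5.4) give an error at most $C\chi(\varepsilon)$ with at most $CL^2\varepsilon^{-4}$ factors. Taking $\varepsilon=C'(k^{-1}\log^2k)^{1/4}$, with $C'$ large enough, proves (ii). ∎

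### 5.4 Proof of (iii)

Let $1/\delta$ be a large even integer, $n\in\{\delta^{-2},\delta^{-4}\}$ and $m=2n$. With $\eta_0,\dots,\eta_n$ independent standard Gaussian variables, put
$$Y_i=\eta_i,\qquad Y_{n+i}=\sqrt{1-\delta^2}\,\eta_i+(-1)^i\delta\,\eta_0,\qquad1\le i\le n.$$
Up to a permutation, $\Gamma$ is a block-diagonal matrix with $n$ rank-one blocks of norm at most $2$, plus a rank-one matrix of norm $n\delta^2$. Also $|T_1|^2\le4n$. Hence $\lambda\le2+n\delta^2$ and $2n\le s^2\le13n$.

For $f$ on $[0,1]$, let $\mathcal Tf\in\mathbb R^{1/\delta}$ have coordinates $f(\Phi((l-1)\delta))-f(\Phi(l\delta))$. Then $|\mathcal Tf|\le2\delta^{-1/2}\|f\|_\infty$. The vector $X=\mathcal TZ$ is the centered histogram of $Y$ on the bins $[(l-1)\delta,l\delta)$ of $[0,1)$, divided by $s$. We need three facts about it.

**(a) For every unit vector $e$, $\operatorname{Var}\langle e,X\rangle\le\delta$.** This follows from (2.3).

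**(b) For small $\delta$, $\inf_{a\in\mathbb R}\mathbb E\big||X|-a\big|\ge c_0>0$.** Condition on $\eta_0$. The average of the two conditional densities of $\sqrt{1-\delta^2}\eta_1\pm\delta\eta_0$ differs uniformly from $\phi$ by at most $C\delta^2(1+\eta_0^2)$. Therefore
$$|\mathbb E[X\mid\eta_0]|\le C\sqrt n\,\delta^{5/2}(1+\eta_0^2)\to0.$$
The remainder $X-\mathbb E[X\mid\eta_0]$ is a sum of $n$ conditionally independent centered vectors $V_i$, with $|V_i|\le4/s$. Its conditional covariance $Q$ has operator norm at most $C\delta$ and trace at most $C$. Thus
$$\operatorname{Var}\Big(\Big|\sum_iV_i\Big|^2\,\Big|\,\eta_0\Big)\le\sum_i\mathbb E[|V_i|^4\mid\eta_0]+2|Q|^2\le C(n^{-1}+\delta).$$
Let $q=\mathbb P(0\le\eta_1<1)$. The fractional part of $\eta_i/\delta$ is asymptotically uniform on the event $\{0\le\eta_i<1\}$. So the conditional probability that $Y_i$ and $Y_{n+i}$ fall in a common bin tends to $q(1-|\eta_0|)_+$. Computing $\operatorname{tr}Q$, we obtain
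$$\frac{s^2}n|X|^2\to2q\big(1+(1-|\eta_0|)_+\big)\quad\text{in probability}.$$
The limit is not constant, which proves (b).

**(c) If $\xi$ consists of at most $k$ linear forms in $Y$, then $\mathbb E|\mathbb E[X\mid\xi]|^2\le C(\delta+(k+1)/n)$.** Let $\Pi=(\Pi_{ij})_{0\le i,j\le n}$ be the corresponding projection of $\mathbb R^{n+1}$. By (2.2),
$$\mathbb E|\mathbb E[X\mid\xi]|^2=\frac1{s^2}\sum_{\ell\ge1}\frac{|\mathcal Tc_\ell|^2}{\ell!}\sum_{i,j}\langle\Pi u_i,u_j\rangle^\ell,\qquad\sum_{\ell\geq1}\frac{|\mathcal Tc_\ell|^2}{\ell!}\le1.$$
For $\ell\le3$, we have $|\mathcal Tc_\ell|^2\le C\delta$ and the inner sum is at most $s^2$. For $\ell\ge4$, let $i',j'\in\{1,\dots,n\}$ be congruent to $i,j$ modulo $n$. Then
$$|\langle\Pi u_i,u_j\rangle|\le|\Pi_{i'j'}|+\delta|\Pi_{i'0}|+\delta|\Pi_{0j'}|+\delta^2.$$
So the inner sum is at most $C(k+n\delta^4+n^2\delta^8)\le C(k+1)$, which proves (c).

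**Conclusion.** Let $\xi,F,G$ be as in the statement, and absorb the mean of $G$ into $F$. Put $g=\mathcal TG$ and
$$\beta=2\delta^{-1/2}\,\mathbb E\|Z-F(\xi)-G\|_\infty,$$
which we may assume finite. We have $\mathbb E|X-\mathcal TF(\xi)-g|\le\beta$. Conditioning on $\xi$ gives $\mathbb E|\mathbb E[X\mid\xi]-\mathcal TF(\xi)|\le\beta$. Hence
$$\mathbb E|X-g|\le\beta':=2\beta+\mathbb E|\mathbb E[X\mid\xi]|.$$
By (a), $\mathbb E|\langle e,g\rangle|\le\beta'+\sqrt\delta$ for all unit vectors $e$. The Gaussian Poincaré inequality then yields
$$\operatorname{Var}|g|\le\max_{|e|=1}\operatorname{Var}\langle e,g\rangle\le\tfrac\pi2(\beta'+\sqrt\delta)^2.$$
Comparing with (b) gives $c_0\le C(\beta'+\sqrt\delta)$. By (c), there is $c_1>0$ such that $\beta\ge c$ whenever $k\le c_1n$ and $\delta$ is small. In other words,
$$\mathbb E\|Z-F(\xi)-G\|_\infty\ge c\sqrt\delta.$$

For the first claim, take $k=0$ and $n=\delta^{-2}$; then $\lambda\le3$ and $\lambda/s$ is of order $\delta$. For the second, take $n=\delta^{-4}$ of order $k$, with $c_1n\ge k$. ∎

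## 6. Proof of Theorem 3.2

### 6.1 Convergence of finite-dimensional laws

Since $|T_\ell|\le s$, a diagonal extraction gives (3.1) along a subsequence. Assume from now on that (3.1) holds. Put $g_\ell=T_\ell/s-f_\ell$, so that $g_\ell\to0$ weakly and $|g_\ell|^2\to v_\ell$. Let $\Pi_k$ be the projection on the first $k$ coordinates of $\mathsf H$.

**The remainders are asymptotically Gaussian.** For a tensor of order $\ell\ge2$, let $\|\cdot\|_*$ be the largest of its operator norms, over all ways of splitting its $\ell$ indices into two nonempty groups. We claim that $\|g_\ell\|_*\to0$. We have
$$T_\ell-\Pi_k^{\otimes\ell}T_\ell=\sum_{q=1}^\ell\sum_i(\Pi_ku_i)^{\otimes(q-1)}\otimes\Pi_k^\perp u_i\otimes u_i^{\otimes(\ell-q)}.$$
After a splitting, each inner sum has the form $\sum_i\alpha_i\otimes\alpha_i'$. Its operator norm is at most the geometric mean of the operator norms of the Gram matrices of $(\alpha_i)$ and $(\alpha'_i)$.

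These Gram matrices are Hadamard products of nonnegative definite matrices with diagonal entries at most one. By Schur's inequality, such a product has norm at most that of any one of its factors. So both have norm at most $\lambda\le s$. The one involving $\Pi_k^\perp u_i$ has norm at most the $(k+1)$-th eigenvalue of $\Gamma$, which is at most $s/\sqrt k$. It follows that
$$\limsup_m\|g_\ell\|_*\le\ell k^{-1/4}+|f_\ell-\Pi_k^{\otimes\ell}f_\ell|,$$
and letting $k\to\infty$ proves the claim.

Every contraction satisfies $|g_\ell\otimes_qg_\ell|\le\|g_\ell\|_*|g_\ell|\to0$ for $1\le q<\ell$. Also $\mathbb E[I_1(g_1)\xi_j]\to0$ for each $j$. By (B3), the variables $(\xi_j)_j$ and $(I_\ell(g_\ell))_\ell$ converge jointly in law to $(\xi_j)_j$ and $(\sqrt{\ell!v_\ell}\,\eta_\ell)_\ell$.

Each $I_\ell(f_\ell)$ is an $L^2$ limit of polynomials in finitely many $\xi_j$. Hence $(I_\ell(T_\ell/s))_\ell$ converges in law to $(X_\ell)_\ell$. The tails of the series (2.2) are small in $L^2$, uniformly in $\Gamma$. So the finite-dimensional laws of $Z_m$ converge to those of $\mathbb Z^{f,v}$.

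**Admissibility.** The normalization follows from $|T_1|^2+|T_2|^2=s^2$. For $\ell\ge2$, applying $\Pi_k$ to one index of $g_\ell$ gives a tensor of norm at most $\sqrt k\|g_\ell\|_*\to0$. Therefore
$$\frac1{s^2}\sum_{i,j}\langle\Pi_k^\perp u_i,\Pi_k^\perp u_j\rangle^\ell\to v_\ell+|(\Pi_k^\perp)^{\otimes\ell}f_\ell|^2 .$$
Letting $k\to\infty$ shows that $(v_\ell)_{\ell\ge2}\in\mathcal K$.

Next, $\mathsf B$ is compact and metrizable for the weak topology, and $q(u)=\sum_j2^{-j}u_j^2$ is continuous on it, where $u_j$ now denotes the $j$-th coordinate of $u$. Let $\mu_m$ be the measure giving mass $1/s$ to each of the $m$ unit vectors. Then $\int q\,d\mu_m\le\lambda/s\le1$. Along a subsequence, $q\mu_m$ converges weakly to a finite measure $\nu$. Put $\mu=\nu/q$ on $\mathsf B\setminus\{0\}$.

For $\ell\ge3$, the function $u_{j_1}\cdots u_{j_\ell}/q(u)$ extends continuously by $0$ at the origin. This gives $f_\ell=\int u^{\otimes\ell}d\mu$. For a finitely supported $e$, the function $\langle u,e\rangle^2/q(u)$, extended by $0$, is lower semicontinuous. This gives $0\le\int u^{\otimes2}d\mu\le f_2$ as operators, and we let $A$ be the difference.

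### 6.2 Tightness

**The $M_1$ topology.** If $t_1<t_2<t_3\le t_1+\delta$, the distance from $Z(t_2)$ to the segment joining $Z(t_1)$ and $Z(t_3)$ is at most $\omega^-(Z,\delta)$. Proposition 2.1(iii), used also at $t_0=0$ and $t_0=1$, therefore verifies (B4), uniformly over all correlation matrices.

Any $M_1$ limit has the finite-dimensional laws of $\mathbb Z^{f,v}$ on a dense set of times containing $1$. It has them everywhere, because it is right-continuous and $\mathbb Z^{f,v}$ is $L^2$-continuous. This proves (i).

**Condition (3.2) is sufficient for $C$-tightness.** Fix $\delta_0\in(0,1]$ and let $K=\{i:d_i>s\sqrt{\delta_0}\}$, so that $\#K\le s/\sqrt{\delta_0}$. Let $P_\delta$ be the number of pairs $(i,j)\in K^2$ with $|U_i-U_j|\le\delta$. An interval of length $\delta$ contains at most $\sqrt{P_\delta}$ of the points $U_i$, $i\in K$. By Proposition 2.1(i), for $\delta\le\delta_0$,
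$$\mathbb E\,\omega(Z,\delta)\le C\chi(\delta_0)+C\delta_0^{-1/2}\delta\sqrt{\log(\mathrm e/\delta)}+s^{-1}(\mathbb EP_\delta)^{1/2}.$$
For any $\delta'>0$,
$$\mathbb EP_\delta\le\#K\,\max_i\#\{j:\Gamma_{ij}\ge1-\delta'\}+(\#K)^2\pi(\delta,\delta').$$
Here $\pi(\delta,\delta')$ is the supremum of $\mathbb P(|U_1-U_2|\le\delta)$ over all correlations at most $1-\delta'$. It tends to $0$ with $\delta$, since $\operatorname{Var}(Y_1-Y_2)\geq2\delta'$. Let $m\to\infty$, and then $\delta\to0$, $\delta'\to0$ and $\delta_0\to0$ in this order. This gives $C$-tightness.

**Condition (3.2) is necessary.** Suppose it fails. Along a subsequence, there are $a\in(0,1]$, indices $i_m$ and sets $K_m$ of size $\lceil as\rceil$ such that $\min_{j\in K_m}\Gamma_{i_mj}\to1$. Fix $\delta>0$. The proportion of $j\in K_m$ with $|U_j-U_{i_m}|<\delta/2$ tends to one in probability. So $C_m(t)=s^{-1}\#\{j\in K_m:U_j\le t\}$ increases by at least $a-o_P(1)$ on an interval of length at most $\delta$. On the other hand,
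$$Z-C_m=\frac1sS_{K_m^c}+\frac{c_1}s\sum_{j\notin K_m}Y_j-\frac{\#K_m}s\,I,$$
and $\|\sum_{j\notin K_m}Y_j\|_2\le s+\#K_m$. Proposition 2.1(ii) gives $\mathbb E\,\omega^-(Z-C_m,\delta)\le C\chi(\delta)$. For every small $\delta$, it follows that $\liminf\mathbb P(\omega(Z,\delta)\ge a/2)\geq1/2$ along the subsequence. This proves (iii).

### 6.3 Every admissible law is a limit

Let $\mathcal C$ be the weak closure of the set of laws on $\mathbb R^{\mathbb N}$ of the sequences $(a\sum_iH_\ell(Y_i))_{\ell\ge1}$, where $a>0$ and $\Gamma$ is arbitrary. It suffices to show that the law of $(X_\ell)_\ell$ belongs to $\mathcal C$.

Indeed, in a chaos of fixed order, convergence in law implies convergence of second moments, by hypercontractivity. So an approximating sequence satisfies $a^2s^2\to\mathbb EX_1^2+\mathbb EX_2^2/2=1$. Its processes $Z$ converge to $\mathbb Z^{f,v}$ by (2.2) and Section 6.2. Duplicating all the variables leaves $Z$ unchanged, so the dimensions can be taken increasing.

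Let $\nu$ be a finitely supported measure on $\mathsf B$. Replace an atom of mass $w$ at $u$ by $\lfloor nw\rfloor$ variables $\xi(u)+\sqrt{1-|u|^2}\,\eta$, each with its own independent Gaussian $\eta$, and take $a=1/n$. By the law of large numbers given $\xi$, the law of $(I_\ell(\int u^{\otimes\ell}d\nu))_\ell$ belongs to $\mathcal C$. We now pass to the limit in four ways, enlarging $\mathsf H$ when necessary.

1. An atom of mass $n$ at $b/n$ adds $b$ to the kernel of order one, and adds vanishing terms to the others. So the first coordinate can be replaced by any element of the first chaos.
2. An atom of mass $\alpha n^2$ at $e/n$ adds $\alpha e^{\otimes2}$ to the kernel of order two, and adds vanishing terms at higher orders. This produces every finite-rank $A$, hence every $A$.
3. Restrict $\mu$ to an exhausting sequence of sets of finite measure, and then discretize. This approximates each $\int u^{\otimes\ell}d\mu$, $\ell\ge2$, in norm.
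4. Add $n$ isometric copies of $\sqrt{a/n}\sum_i\delta_{w_i}$, placed in subspaces orthogonal to each other and to everything else. By the central limit theorem, this adds to the coordinates $\ell\geq 2$ independent Gaussian variables with variances $\ell!\,a\sum_{i,j}\langle w_i,w_j\rangle^\ell$. This produces every element of $\mathcal K$.

In the last three operations, the first coordinate is reset by means of the first operation. Since $\mathcal C$ is closed, (ii) follows. ∎

## Appendix A. Technical results for proving the main theorems

### A.1 A Rosenthal-type inequality

**Lemma A.1.** *Let $\beta$ be a Brownian motion in $V$ on $[0,1]$, and put $\beta^i=\langle u_i,\beta\rangle$. Let $F_i$ be a functional of the path $\beta^i$, orthogonal to the chaoses of orders $0$ and $1$. Put*
$$\mathcal N_q=\Big(\sum_id_i^{\,q-1}\,\mathbb E|F_i|^q\Big)^{1/q}.$$
*If $p\ge2$ is a power of two, then $\|\sum_iF_i\|_p\le Cp^4\max(\mathcal N_2,\mathcal N_p)$.*

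The lemma applies in particular to $F_i=f_i(Y_i)$ when $\mathbb Ef_i(Y_i)=\mathbb EY_if_i(Y_i)=0$.

*Proof.* Put $\mathcal N=\max(\mathcal N_2,\mathcal N_p)$, which we may assume finite. The quantity $\mathcal N_q$ is the $L^q$ norm of $d_iF_i$ for the measure $\sum_id_i^{-1}\delta_i\otimes\mathbb P$. Hence $\mathcal N_q\le\mathcal N$ for $2\le q\le p$.

By Itô's representation, $F_i=\int_0^1\varphi_i(r)\,d\beta^i_r$. The $L^2[0,1]$-valued variable $\varphi_i$ is centered, so $\varphi_i=\int_0^1\psi_i(v)\,d\beta_v^i$ with $\psi_i$ predictable and $L^2[0,1]$-valued. Let $Q_i=\int_0^1|\psi_i(v)|^2dv$. Then $\mathbb EQ_i=\mathbb EF_i^2$, and two applications of (B1) give
$$\|Q_i\|_q\le Cq^2\|F_i\|_{2q}^2,\qquad q\ge2.$$
The bracket of $\sum_iF_i$ is $|\sum_i\varphi_i\otimes u_i|^2$. In turn, $\sum_i\varphi_i\otimes u_i$ is a stochastic integral with bracket
$$\sum_{i,j}\Gamma_{ij}^2\int_0^1\langle\psi_i(v),\psi_j(v)\rangle\,dv\le\sum_id_iQ_i.$$
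Applying (B1) twice more,
$$\Big\|\sum_iF_i\Big\|_p\le Cp\,\Big\|\sum_id_iQ_i\Big\|_{p/2}^{1/2}.\tag{A.1}$$

Let $K_p$ be the best constant in the bound $\|\sum_iF_i\|_p\le K_p\mathcal N$. By (A.1), $K_2\le C$. For $p\ge4$, put
$$\widetilde Q_i=Q_i(\beta^i)+Q_i(-\beta^i),\qquad F_i'=d_i(\widetilde Q_i-\mathbb E\widetilde Q_i).$$
The $F_i'$ are even and centered, so they satisfy the assumption of the lemma. For $q\in\{2,p/2\}$, their quantity $\mathcal N_q$ is at most $Cq^2\mathcal N_{2q}^2\le Cp^2\mathcal N^2$. Since $Q_i\le\widetilde Q_i$,
$$\Big\|\sum_id_iQ_i\Big\|_{p/2}\le2\mathcal N^2+CK_{p/2}\,p^2\mathcal N^2.$$
With (A.1), this gives $K_p\le Cp^2\max(1,K_{p/2})^{1/2}$. By induction, $K_p\le C'p^4$. ∎

### A.2 Proof of Proposition 2.1

Write $S_K(\mathcal I)$ for the increment of $S_K$ over an interval $\mathcal I=(t,t']$. If $\mathcal I$ has length at most $\delta$, then $S_K(\mathcal I)$ differs from $\#\{i\in K:U_i\in\mathcal I\}$ by at most
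$$b_K(\delta)=\delta\,\#K+\omega(c_1,\delta)\sum_{i\in K}|Y_i|,\qquad\mathbb Eb_K(\delta)\le C\,\#K\,\delta\sqrt{\log(\mathrm e/\delta)}.$$
Consequently, for every subinterval $\mathcal I'\subset\mathcal I$,
$$-b_K(\delta)\le S_K(\mathcal I')\le S_K(\mathcal I)+2b_K(\delta).\tag{A.2}$$

(i) Choose $j_0\geq0$ with $\delta\le2^{-j_0}<2\delta$. For $j\ge j_0$, put
$$J_j=\{i\in J:d_i\le s2^{-j/2}\},\qquad K_j=J_j\setminus J_{j+1}.$$
Then $J_{j_0}=J$, the sets $J_j$ are eventually empty, and $\#K_j\le s2^{(j+1)/2}$.

Let $K\subset J_j$, let $\mathcal I=(t,t']$ be a dyadic interval of length $2^{-j}$, and let $p$ be a power of two in $[j+2,2j+4]$. For $2\le q\le p$ we have $\|h_{t'}(Y_1)-h_t(Y_1)\|_q\le C2^{-j/q}$. So the summands of $S_K(\mathcal I)$ satisfy
$$\mathcal N_q^q\le(s2^{-j/2})^{q-2}\,s^2\,C^q2^{-j}=(Cs2^{-j/2})^q.$$
There are $2^j\le2^p$ such intervals. Lemma A.1 therefore gives
$$\mathbb E\max_{\mathcal I}|S_K(\mathcal I)|\le C(j+2)^4s2^{-j/2}.\tag{A.3}$$

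Let $t_j=2^{-j}\lfloor2^jt\rfloor$. Telescoping gives
$$S_J((t_{j_0},t])=\sum_{j\ge j_0}\Big[S_{J_{j+1}}((t_j,t_{j+1}])+S_{K_j}((t_j,t])\Big].$$
The first term in the bracket is controlled by (A.3), and the second by (A.2) and (A.3). In both cases, the supremum over $t$ has expectation at most $C(j+2)^4s2^{-j/2}$. Summing over $j$, and using (A.3) once more at level $j_0$, proves (i).

(ii) Apply (i) to the indices with $d_i\le s\sqrt\delta$. Apply the left inequality of (A.2) to the others, of which there are at most $s/\sqrt\delta$.

(iii) We have $sZ=S_{\{1,\dots,m\}}+c_1\sum_iY_i$ and $\|\sum_iY_i\|_2\le s$. So (ii) gives the bound on $\omega^-(Z,\delta)$. Since $Z(0)=Z(1)=0$, we have $\|Z\|_\infty\le\omega^-(Z,1)$. Finally, let $[t_-,t_+]=[t_0-\delta,t_0+\delta]\cap[0,1]$. For $t$ in this interval,
$$Z(t_-)-2\omega^-(Z,\delta)\le Z(t)\le Z(t_+)+2\omega^-(Z,\delta),$$
and (2.3) concludes the proof. ∎

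### A.3 Proof of Lemma 5.2

Fix $r$ and $x$. All sums are over $J$. Put $\rho^2=1-r+\varepsilon^2$ and $w_i=u_i'+\sqrt r\,u_i''$. The Gram matrix $W$ of the $w_i$ satisfies $0\le W\le(\Gamma_{ij})_{i,j\in J}$. So its operator norm is at most $\lambda$, and $|W|\le s$.

We have $W_{ij}=\Gamma_{ij}-(1-r)a_ia_j\widehat\Gamma_{ij}$ and $\sum_j\widehat\Gamma_{ij}^2\le\hat\lambda$. By (5.1), the numbers $\tilde d_i=\sum_jW_{ij}^2$ satisfy
$$\tilde d_i\le2d_i+8\hat\lambda\le10s\sqrt\varepsilon,\qquad\sum_i\tilde d_i\le s^2.\tag{A.4}$$
We shall repeatedly use, for elements $X_i$ of a Hilbert space and an operator $N$ on $V$,
$$\Big|\sum_iX_i\otimes w_i\Big|^2\le\lambda\sum_i|X_i|^2,\qquad\sum_i|N\hat u_i|^2\le\hat\lambda|N|^2.\tag{A.5}$$

**An auxiliary martingale.** Let $\beta$ be a Brownian motion in $V$. The vector $(y_i(r))_i$ has the law of $(\langle w_i,\beta_1\rangle)_i$. For $v\in[0,1]$, put
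$$\tau_i(v)^2=1+\varepsilon^2-v|w_i|^2,\qquad\tau(v)^2=1+\varepsilon^2-v,\qquad g_i(v)=\phi_{\tau_i(v)}(\cdot-\langle w_i,\beta_v\rangle)\in\mathcal S.$$
Then $\tau_i\ge\tau$, $\tau_i(1)=\sigma_i(r)$ and $\int_0^1\tau^{-2}dv\le3L$. Also $a_i^2\rho^2\le3\sigma_i(r)^2\le3\tau_i^2$.

Each $g_i$ is a martingale, with $dg_i=-g_i'\,\langle w_i,d\beta\rangle$, where the prime denotes the spatial derivative. By (5.3),
$$a_i\big(|g_i'|+|g_i'(x)|\big)\le Ca_i\tau_i^{-2}\le\frac C{\rho\tau}.\tag{A.6}$$
Define $N(v)=\sum_ia_i\,g_i(v)\otimes\hat u_i$, viewed as an operator from $V$ to $\mathcal S$, and $n(v)=\sum_ia_i\,g_i(v)(x)\,\hat u_i\in V$. Then $\Sigma_r\kappa_x$ has the law of $N(1)n(1)$.

All the $g_i(0)$ are equal, so $|N(0)|+|n(0)|\le C|\sum_iu_i''|\le Cs$. By (A.6), the brackets of $N$ and $n$ are at most
$$CL\rho^{-2}\sum_{i,j}|\widehat\Gamma_{ij}W_{ij}|\le CL^2s^2\rho^{-2}.$$
Hence (B1) gives
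$$\|N(v)\|_p+\|n(v)\|_p\le CL^{3/2}s/\rho.\tag{A.7}$$
Itô's formula reads
$$N(1)n(1)=N(0)n(0)+\int_0^1N\,dn+\int_0^1(dN)\,n+\int_0^1F_v\,dv,$$
where
$$F_v=\sum_{i,j}\widehat\Gamma_{ij}W_{ij}\,a_ia_j\,g_i'(x)\,g_j'\in\mathcal S.$$

**The stochastic integrals.** By (A.5) and (A.6), their brackets have derivatives at most $C\lambda\hat\lambda(\rho\tau)^{-2}(|N|^2+|n|^2)$. Recall that $\lambda\hat\lambda\le\varepsilon^2s^2$. By (B1) and (A.7), both integrals have $L^p$ norm at most $C\varepsilon s^2L^{5/2}\rho^{-2}$.

It remains to prove that, for each $v$,
$$\|F_v-\mathbb EF_v\|_p\le C\varepsilon s^2L^{5/2}(\rho\tau(v))^{-2},\tag{A.8}$$
since integration in $v$ then gives the lemma.

**The finite-variation term.** Fix $v$. As a function of $\beta_v$, the variable $F_v$ has gradient $-\sum_i(P_i+Q_i)\otimes w_i$, where
$$P_i=a_ig_i''(x)\sum_j\widehat\Gamma_{ij}W_{ij}a_jg_j',\qquad Q_i=a_iz_i\,g_i'',\qquad z_i=\sum_j\widehat\Gamma_{ij}W_{ij}a_jg_j'(x).$$
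For $v'<v$, let $\mathbb E'$ denote conditional expectation given $\beta$ up to time $v'$. By the Clark–Ocone formula and (A.5), $F_v-\mathbb EF_v$ is a stochastic integral whose bracket is at most
$$2\lambda\int_0^v\sum_i\big(|\mathbb E'P_i|^2+|\mathbb E'Q_i|^2\big)\,dv'.\tag{A.9}$$
Put
$$\psi_i=\phi_{2\tau_i}(x-\langle w_i,\beta_v\rangle),\qquad\tilde g_i=\phi_{\tau_i/\sqrt2}(\cdot-\langle w_i,\beta_v\rangle),\qquad\Theta=\sum_i\tilde d_i\psi_i.$$
Elementary bounds on Gaussian densities give $|g_i''(x)|\le C\tau_i^{-2}\psi_i$ and $g_i'(x)^2\le C\tau_i^{-3}\psi_i$. Moreover, $\mathbb E'\psi_i$ and $\mathbb E'\tilde g_i(y)$ are values of Gaussian densities with variance at least $(1-v')/2$. Both are therefore at most $(1-v')^{-1/2}$.

By (A.6) and the Cauchy–Schwarz inequality, $|P_i|\le C(\rho\tau)^{-2}(\hat\lambda\tilde d_i)^{1/2}\psi_i$. Hence
$$\sum_i|\mathbb E'P_i|^2\le C\hat\lambda(\rho\tau)^{-4}(1-v')^{-1/2}\,\mathbb E'\Theta.\tag{A.10}$$
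For $Q_i$, write $g_i''=\phi''_{\tau_i/\sqrt2}*\tilde g_i$. We use (5.3), the conditional Cauchy–Schwarz inequality and $\int\tilde g_i=1$ to get
$$|\mathbb E'Q_i|^2\le Ca_i^2\tau_i^{-5}\int\big(\mathbb E'[z_i\tilde g_i(y)]\big)^2dy\le C\rho^{-2}\tau^{-3}(1-v')^{-1/2}\,\mathbb E'z_i^2.$$
In addition,
$$\sum_iz_i^2\le\hat\lambda\sum_j\tilde d_j\,a_j^2\,g_j'(x)^2\le C\hat\lambda\rho^{-2}\tau^{-1}\Theta.$$
So (A.10) also holds with $Q_i$ in place of $P_i$. The function $(1-v')^{-1/2}$ is integrable. By (A.9), (B1) and Minkowski's inequality,
$$\|F_v-\mathbb EF_v\|_p\le C\sqrt p\;\varepsilon s\,(\rho\tau)^{-2}\,\|\Theta\|_p^{1/2}.$$
Thus (A.8) follows once we show that $\|\Theta\|_p\le CL^4s^2$.

**The bound on $\Theta$.** The covariance $vW$ of $(\langle w_i,\beta_v\rangle)_i$ is dominated by $(\Gamma_{ij})_{i,j\in J}$. Adding an independent Gaussian vector, we obtain a copy $(Y_i^*)$ of $(Y_i)_{i\in J}$. With $b_i^2=3\tau_i^2+\varepsilon^2$, we have $\psi_i=\mathbb E[\phi_{b_i}(x-Y_i^*)\mid\beta_v]$. Hence, by Jensen's inequality,
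$$\|\Theta\|_p\le\Big\|\sum_i\tilde d_if_i(Y_i)\Big\|_p,\qquad f_i(y)=\phi_{b_i}(x-y)+\phi_{b_i}(x+y).$$
The function $f_i$ is even, $0\le f_i\le1/\varepsilon$, and $\mathbb Ef_i(Y_i)\le1$. Lemma A.1 therefore applies to $F_i=\tilde d_i(f_i(Y_i)-\mathbb Ef_i(Y_i))$. By (5.1) and (A.4), $d_i\tilde d_i\le10\varepsilon s^2$, so
$$\mathcal N_q^q\le2\sum_i(d_i\tilde d_i/\varepsilon)^{q-1}\tilde d_i\le(10s^2)^q.$$
We conclude that $\|\Theta\|_p\le s^2+Cp^4s^2\le CL^4s^2$. ∎

## Appendix B. Useful auxiliary results

**(B1)** Let $M$ be a continuous Hilbert-valued martingale with $M_0=0$ and scalar bracket $[M]$. For $p\ge2$,
$$\|M_1\|_p\le C\sqrt p\,\|[M]_1\|_{p/2}^{1/2}.$$
See [BY] for real martingales and [KS] for the extension to Hilbert spaces. For $p\geq4$, we also have $\|[M]_1\|_{p/2}^{1/2}\le C\sqrt p\,\|M_1\|_p$. This follows from the first bound, Doob's inequality and the identity $[M]=|M|^2-2\int\langle M,dM\rangle$.

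**(B2)** Suppose that a continuous martingale $M$ in $\mathbb R^d$, with $M_0=0$, has bracket matrix $\int\Psi_r\Psi_r^{T}dr$, where $\Psi$ is a predictable $d\times d'$ matrix. Then $M=\int\Psi\,dW$ for a $d'$-dimensional Brownian motion $W$ on an extension of the filtered space [IW, Section II.7].

**(B3)** Consider a finite vector of multiple integrals of fixed orders, with symmetric kernels, whose covariance matrix converges. Suppose that each kernel $g$ of order $\ell\geq2$ satisfies $|g\otimes_qg|\to0$ for $1\le q<\ell$. Then the vector converges in law to a centered Gaussian vector [NP, PT].

**(B4)** A sequence of processes is tight in $(D[0,1],M_1)$ if their uniform norms are tight and the following quantities tend to $0$ in probability as $\delta\to0$, uniformly along the sequence [W, Section 12.12]:

- the oscillations on $[0,\delta]$ and on $[1-\delta,1]$;
- the supremum, over $t_1<t_2<t_3\le t_1+\delta$, of the distance from the value at $t_2$ to the segment joining the values at $t_1$ and $t_3$.

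**(B5)** A centered Gaussian process on $[0,1]$ with $\mathbb E|G(t)-G(t')|^2\le|t-t'|$ has a continuous version, and $\mathbb E\,\omega(G,\delta)\le C\sqrt{\delta\log(\mathrm e/\delta)}$. This is a case of Dudley's entropy bound.

## References

[A] O. J. Assaad. Weak limits of multiple Wiener integrals: representation, extraction, and realization. arXiv:2608.12492 (2026).

[AS] D. Azriel, A. Schwartzman. The empirical distribution of a large number of correlated normal variables. *J. Amer. Statist. Assoc.* 110 (2015).

[BY] M. Barlow, M. Yor. Semi-martingale inequalities via the Garsia–Rodemich–Rumsey lemma, and applications to local times. *J. Funct. Anal.* 49 (1982).

[CM] S. Csörgő, J. Mielniczuk. The empirical process of a short-range dependent stationary sequence under Gaussian subordination. *Probab. Theory Related Fields* 104 (1996).

[DMR] J. Dedecker, F. Merlevède, E. Rio. Strong approximation results for the empirical process of stationary sequences. *Ann. Probab.* 41 (2013).

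[DR] S. Delattre, E. Roquain. On empirical distribution function of high-dimensional Gaussian vector components with an application to multiple testing. *Bernoulli* 22 (2016); arXiv:1210.2489.

[DS] A. De, R. Servedio. Efficient deterministic approximate counting for low-degree polynomial threshold functions. *STOC* (2014).

[DT] H. Dehling, M. Taqqu. The empirical process of some long-range dependent sequences with an application to U-statistics. *Ann. Statist.* 17 (1989).

[EMZ] R. Eldan, D. Mikulincer, A. Zhai. The CLT in high dimensions: quantitative bounds via martingale embedding. *Ann. Probab.* 48 (2020).

[FHG] J. Fan, X. Han, W. Gu. Estimating false discovery proportion under arbitrary covariance dependence. *J. Amer. Statist. Assoc.* 107 (2012).

[H] J. Hou. Empirical process of multivariate Gaussian under general dependence. arXiv:1910.09319 (2019).

[HMP] R. Herry, D. Malicet, G. Poly. Limit distributions for polynomials with independent and identically distributed entries. arXiv:2412.06749 (2024).

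[HS] W. Huo, Y. Shimizu. A tail estimate for empirical processes of multivariate Gaussian under general dependence. arXiv:2303.11635 (2023).

[IW] N. Ikeda, S. Watanabe. *Stochastic Differential Equations and Diffusion Processes*, 2nd ed. North-Holland (1989).

[KMT] J. Komlós, P. Major, G. Tusnády. An approximation of partial sums of independent RV's and the sample DF, I. *Z. Wahrsch. Verw. Gebiete* 32 (1975).

[KO] D. Kluger, A. Owen. A central limit theorem for the Benjamini–Hochberg false discovery proportion under a factor model. *Bernoulli* 30 (2024); arXiv:2104.08687.

[KS] O. Kallenberg, R. Sztencel. Some dimension-free features of vector-valued martingales. *Probab. Theory Related Fields* 88 (1991).

[NN] I. Nourdin, D. Nualart. The functional Breuer–Major theorem. *Probab. Theory Related Fields* 176 (2020).

[NP] D. Nualart, G. Peccati. Central limit theorems for sequences of multiple stochastic integrals. *Ann. Probab.* 33 (2005).

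[O] M. Ossiander. A central limit theorem under metric entropy with $L_2$ bracketing. *Ann. Probab.* 15 (1987).

[PT] G. Peccati, C. Tudor. Gaussian limits for vector-valued multiple stochastic integrals. *Séminaire de Probabilités XXXVIII* (2005).

[RT] P. Raghavendra, N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. *SODA* (2012).

[W] W. Whitt. *Stochastic-Process Limits*. Springer (2002).
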